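\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]

\begin{document}
\title{A short proof of the formula for the largest Lyapunov exponent of Gaussian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

\begin{quotation}
This note gives a short proof of Kargin's integral formula for the largest
Lyapunov exponent of real, complex and quaternion Gaussian matrices with
arbitrary covariance. The product under the integral sign is the tail
probability of a random variable $T$, so the integral equals
$-\mathbb{E}\log T$. Neither contour integration nor Frullani's integral is
needed. The same observation gives Forrester's formula for the variance.
\end{quotation}

\bigskip

\section{Introduction}

Consider a product $P_{n}=A_{n}\cdots A_{1}$ of independent, identically
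distributed $d$-by-$d$ random matrices. Its exponential growth rate
\begin{equation*}
\mu _{1}=\lim_{n\rightarrow \infty }\frac{1}{n}\log \Vert P_{n}\Vert
\end{equation*}
is known as the \emph{largest Lyapunov exponent}. Under a weak moment
condition the limit exists almost surely (Furstenberg and Kesten
\cite{fk60}), but it can rarely be computed. Gaussian matrices are an
exception. Explicit formulas were found for real matrices with scalar
covariance (\cite{cn84}, \cite{newman86}), for real $2$-by-$2$ matrices
(\cite{mannion93}), and for complex matrices with general covariance
(\cite{forrester13}). In \cite{kargin14}, Kargin covered all dimensions, all
covariances and all three types of entries by a single integral.

To state his result, let $\beta =1$, $2$ or $4$ stand for real, complex or
quaternion entries. Let $G$ be a $d$-by-$d$ matrix whose $\beta d^{2}$ real
components are independent $N(0,1/\beta )$ variables, and let $\Sigma $ be a
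positive definite Hermitian matrix with entries of the same type. A
\emph{Gaussian matrix with covariance} $\Sigma $ is a matrix distributed as
$\Sigma ^{1/2}G$.

\begin{theorem}[Kargin]
\label{thm_main} Suppose that $A_{1},A_{2},\ldots $ are independent Gaussian
matrices with covariance $\Sigma $, and write the eigenvalues of $\Sigma $ as
$1/y_{1},\ldots ,1/y_{d}$. Then, almost surely, the limit $\mu _{1}$ exists and
\begin{equation}
2\mu _{1}=-\gamma +\log \frac{2}{\beta }+\int_{0}^{\infty }\left[
\boldsymbol{1}_{[0,1]}(x)-\prod_{i=1}^{d}\left( 1+\frac{x}{y_{i}}\right)
^{-\beta /2}\right] \frac{dx}{x},  \label{main}
\end{equation}
where $\gamma =-\Gamma ^{\prime }(1)$ is Euler's constant.
\end{theorem}

We know of two earlier proofs. Both start from the reduction of Cohen and
Newman \cite{cn84}, which expresses $\mu _{1}$ through $\mathbb{E}\log X$ for a
weighted sum $X$ of squared Gaussian variables. Kargin finds the density of $X$
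by Fourier inversion, integrates the logarithm against it, and deforms a
contour around the singularities $y_{i}$.

The simpler of the two proofs, and the work closest to ours, is due to
Forrester and Zhang \cite[Section 3.2]{fz20}. They average Frullani's integral
\begin{equation}
\log c=\int_{0}^{\infty }\left( e^{-x}-e^{-cx}\right) \frac{dx}{x}
\label{frullani}
\end{equation}
over $c=X$. This produces an integral with $e^{-x}$ in place of the indicator.
Passing from it to (\ref{main}) takes a second identity,
\begin{equation}
\gamma =\int_{0}^{\infty }\left( \boldsymbol{1}_{[0,1]}(x)-e^{-x}\right)
\frac{dx}{x}.  \label{euler}
\end{equation}

Our proof uses neither identity and derives no intermediate integral formula.
We divide an independent exponential variable $\xi $ by $X$. The product in
(\ref{main}) is the probability that $\xi /X>x$, so the integral, exactly as it
is written, is the usual expression of $\mathbb{E}\log (X/\xi )$ through tail
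probabilities. The indicator separates the positive and negative parts of the
logarithm, and $-\gamma $ is the mean of $\log \xi $.

The ingredients are classical. Reading a Laplace transform as the probability
that an exponential clock has not yet rung belongs to van Dantzig's method of
collective marks (see Runnenburg \cite{runnenburg65}). The identity
$\mathbb{E}\log (c/\xi )=\log c+\gamma $ underlies the ``Gumbel trick'' (see
\cite{balog17}). What we add is the observation that together they prove
(\ref{main}) directly.

The same ratio also gives the fluctuations. Let $L(x)$ denote the product in
(\ref{main}) and put
\begin{equation*}
I_{p}=\int_{0}^{\infty }(\log x)^{p}\left[ \boldsymbol{1}_{[0,1]}(x)-L(x)
\right] \frac{dx}{x},\qquad p=0,1.
\end{equation*}
The following formula was obtained by contour integration in
\cite[Section 2.4]{forrester15}.

\begin{theorem}[Forrester]
\label{thm_variance} In the setting of Theorem \ref{thm_main}, for every unit
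vector $v$ and every $n\geq 1$,
\begin{equation*}
\mathrm{Var}\left( \log |P_{n}v|\right) =\frac{n}{4}\left( -2I_{1}-I_{0}^{2}-
\frac{\pi ^{2}}{6}\right) .
\end{equation*}
\end{theorem}

Section \ref{sec_background} reproves the Cohen--Newman reduction, so that the
note is self-contained. Theorem \ref{thm_main} is proved in Section
\ref{sec_proof} and Theorem \ref{thm_variance} in Section \ref{sec_variance}.
Section \ref{sec_conclusion} concludes.

\section{Background on the largest Lyapunov exponent}

\label{sec_background}

The argument of this section is standard (\cite{cn84}, \cite{newman86}) and is
the common starting point of all three proofs.

Fix a unit vector $v$. Choose unitary matrices $U$ and $Q$, with entries of the
given type, such that $U\Sigma U^{\ast }=\mathrm{diag}(1/y_{i})$ and
$Q\mathbf{e}_{1}=v$. The map $G\mapsto UGQ$ is an orthogonal transformation of
the real components of $G$, so it preserves the law of $G$. Hence, whatever $v$
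is,
\begin{equation}
\frac{\beta }{2}|\Sigma ^{1/2}Gv|^{2}=\frac{\beta }{2}\sum_{i=1}^{d}
\frac{|(UGQ)_{i1}|^{2}}{y_{i}}\quad \text{has the law of}\quad
X:=\sum_{i=1}^{d}\sum_{j=1}^{\beta }\frac{Z_{ij}^{2}}{2y_{i}},  \label{defX}
\end{equation}
where the $Z_{ij}$ are independent $N(0,1)$ variables. Since $X$ lies between
two positive multiples of a chi-squared variable, $X>0$ almost surely and
$\log X$ has finite moments of all orders.

Put $P_{0}=I$ and $X_{k}=\frac{\beta }{2}|P_{k}v|^{2}/|P_{k-1}v|^{2}$. Apply
(\ref{defX}) to $A_{k}$ and the unit vector $P_{k-1}v/|P_{k-1}v|$,
conditionally on $A_{1},\ldots ,A_{k-1}$. This shows, by induction on $k$, that
the $X_{k}$ are well defined and are independent copies of $X$. Moreover,
\begin{equation}
2\log |P_{n}v|=n\log \frac{2}{\beta }+\sum_{k=1}^{n}\log X_{k}.  \label{sum}
\end{equation}
We apply the strong law of large numbers to (\ref{sum}) for
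$v=\mathbf{e}_{1},\ldots ,\mathbf{e}_{d}$. Because
$\max_{j}|P_{n}\mathbf{e}_{j}|\leq \Vert P_{n}\Vert \leq \sqrt{d}
\max_{j}|P_{n}\mathbf{e}_{j}|$, the limit $\mu _{1}$ exists almost surely and
\begin{equation}
2\mu _{1}=\log \frac{2}{\beta }+\mathbb{E}\log X.  \label{reduction}
\end{equation}

\section{Proof of the integral formula}

\label{sec_proof}

Let $\xi $ be a standard exponential variable independent of $X$, and let
$T=\xi /X$. Since $\mathbb{P}(\xi >s)=e^{-s}$ and
$\mathbb{E}e^{-sZ_{ij}^{2}/2}=(1+s)^{-1/2}$ for $s\geq 0$,
\begin{equation}
\mathbb{P}(T>x)=\mathbb{E}e^{-xX}=\prod_{i=1}^{d}\left( 1+\frac{x}{y_{i}}
\right) ^{-\beta /2}.  \label{tail}
\end{equation}
Therefore the integral in (\ref{main}) is
\begin{equation*}
\int_{0}^{1}\mathbb{P}(T\leq x)\frac{dx}{x}-\int_{1}^{\infty }\mathbb{P}(T>x)
\frac{dx}{x}=-\mathbb{E}\log T=\mathbb{E}\log X+\gamma .
\end{equation*}
The first equality is the tail formula
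$\mathbb{E}Y=\int_{0}^{\infty }\mathbb{P}(Y>u)\,du-\int_{-\infty }^{0}
\mathbb{P}(Y\leq u)\,du$ for the integrable variable $Y=\log T=\log \xi -\log X$,
with $x=e^{u}$. The second is $\mathbb{E}\log \xi =\Gamma ^{\prime }(1)=-\gamma $.
By (\ref{reduction}), this proves Theorem \ref{thm_main}. \hfill $\square $

\section{Variance of the growth rate}

\label{sec_variance}

For every $T>0$,
\begin{equation*}
(\log T)^{2}=2\int_{0}^{\infty }(\log x)\left[ \boldsymbol{1}_{\{T>x\}}-
\boldsymbol{1}_{[0,1]}(x)\right] \frac{dx}{x},
\end{equation*}
and the integrand is non-negative. Taking expectations and using (\ref{tail}),
we get $\mathbb{E}(\log T)^{2}=-2I_{1}$, while $\mathbb{E}\log T=-I_{0}$ by
Section \ref{sec_proof}. Since $\xi $ and $X$ are independent and
$\mathrm{Var}(\log \xi )=(\log \Gamma )^{\prime \prime }(1)=\pi ^{2}/6$,
\begin{equation*}
\mathrm{Var}(\log X)=\mathrm{Var}(\log T)-\mathrm{Var}(\log \xi )
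=-2I_{1}-I_{0}^{2}-\frac{\pi ^{2}}{6}.
\end{equation*}
Theorem \ref{thm_variance} now follows from (\ref{sum}). \hfill $\square $

\section{Conclusion}

\label{sec_conclusion}

Kargin's formula is the equality
$\mathbb{E}\log X=\mathbb{E}\log \xi -\mathbb{E}\log (\xi /X)$, with the last
expectation written through tail probabilities.

This proof shares the Cohen--Newman reduction and the Gaussian Laplace
transform with that of Forrester and Zhang. The saving is in the step that
connects them, where the tail formula and the value of $\Gamma ^{\prime }(1)$
replace the two identities (\ref{frullani}) and (\ref{euler}). Those identities
are in fact degenerate cases of Section \ref{sec_proof}: a constant $X=c$ gives
(\ref{euler}) when $c=1$, and then (\ref{frullani}) by subtraction. The
difference is also visible in the second moment. Squaring (\ref{frullani})
leads to a double integral (see \cite{ms20}), whereas the tail of $T$ gives a
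single integral at once.

\bigskip

\end{document}
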